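\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
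\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\fr}{fr}

\begin{document}
\title[CPLIFS without separation]{Fractal dimensions of piecewise linear iterated function systems with arbitrary overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimension of the attractor of every iterated function system on the line made of continuous, piecewise linear contractions with non-zero slopes. The Hausdorff and box dimensions both equal the minimum of $1$ and the exponent given by the cylinder intervals, when coinciding intervals are counted once. No separation condition is assumed. The exact overlaps conjecture for these systems follows.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textbf{continuous piecewise linear iterated function system} (CPLIFS) is a finite list $\cF=\{f_k\}_{k=1}^m$ of continuous, piecewise linear self-maps of $\R$, each with finitely many breaking points and with all slopes in $(-1,1)\setminus\{0\}$. The functions need not be injective. By Hutchinson's theorem \cite{Hut}, exactly one non-empty compact set $\Lambda$, the \textbf{attractor}, satisfies
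\[
  \Lambda=\bigcup_{k=1}^m f_k(\Lambda).
\]
Let $I$ be the smallest compact interval with $f_k(I)\subset I$ for all $k\in[m]:=\{1,\dots,m\}$. If this is a single point $\phi$, we take $I:=[\phi-\frac12,\phi+\frac12]$ instead. For a word $\bw=k_1\dots k_n\in[m]^n$ put $f_\bw:=f_{k_1}\circ\dots\circ f_{k_n}$. The sets $I_\bw:=f_\bw(I)$ are the \textbf{cylinder intervals} of level $n$, and they cover $\Lambda$.

The breaking points $b_{k,1}<\dots<b_{k,l(k)}$ of $f_k$ cut the line into open intervals $J_{k,1},\dots,J_{k,l(k)+1}$. On $J_{k,j}$ the function $f_k$ agrees with a similarity
\[
  S_{k,j}(x)=\rho_{k,j}x+t_{k,j}.
\]
These similarities form the \textbf{generated self-similar system} $\cS$. We write $\rho_{\min}$ and $\rho_{\max}$ for the smallest and the largest of the numbers $|\rho_{k,j}|$.

The \textbf{natural pressure} $\Phi$ is obtained by summing over words. We compare it with the \textbf{reduced pressure} $\Phi^*$, where the sum runs over the \emph{set} $\mathcal{C}_n:=\{I_\bw:\bw\in[m]^n\}$, so an interval that belongs to several words appears only once:
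\begin{equation}\label{eq:pressures}
  \Phi(s):=\limsup_{n\to\infty}\frac1n\log\sum_{\bw\in[m]^n}|I_\bw|^s,
  \qquad
  \Phi^*(s):=\limsup_{n\to\infty}\frac1n\log\sum_{C\in\mathcal{C}_n}|C|^s .
\end{equation}
For $\bw\in[m]^n$ we have $c^n|I|\le|I_\bw|\le\rho_{\max}^n|I|$, where $c=\rho_{\min}/(1+\max_k l(k))$. So both functions are continuous and strictly decreasing on $[0,\infty)$, and each has exactly one zero there. The zero $s_\cF$ of $\Phi$ is known as the \textbf{natural dimension}. We call the zero $s^*_\cF$ of $\Phi^*$ the \textbf{reduced natural dimension}. Clearly $s_\cF^*\le s_\cF$.

Prokaj, Raith and Simon \cite[Theorem~1.4]{PRS} obtained the formula
\begin{equation}\label{eq:natural}
  \dim_{\rm H}\Lambda=\dim_{\rm B}\Lambda=\min\{1,s_\cF\}
\end{equation}
when $\cS$ is exponentially separated. Some hypothesis is needed for \eqref{eq:natural}, since listing a function twice can raise $s_\cF$ and does not change $\Lambda$. Our main result says that repeated cylinder intervals are the only thing to correct for.

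\begin{theorem}\label{thm:main}
For every CPLIFS $\cF$ with attractor $\Lambda$,
\begin{equation}\label{eq:main}
  \dim_{\rm H}\Lambda=\dim_{\rm B}\Lambda=\min\{1,s^*_\cF\}.
\end{equation}
\end{theorem}

In particular the box dimension always exists and equals the Hausdorff dimension. For \eqref{eq:natural} itself it is enough to exclude identities between the iterates of $\cF$.

\begin{definition}\label{def:overlap}
A CPLIFS has an \textbf{exact overlap} if $f_\bu|_I\equiv f_\bv|_I$ for two different words $\bu,\bv$ of the same length.
\end{definition}

\begin{theorem}\label{thm:overlap}
If the CPLIFS $\cF$ has no exact overlap, then $s_\cF^*=s_\cF$, and \eqref{eq:natural} holds.
\end{theorem}

Once the slopes are fixed, $\cF$ is described by its \textbf{translation parameters}, which are the breaking points $b_{k,j}$ and the values $f_k(0)$. In \cite[Theorem~1.2]{PRS} it is asserted that, for every vector of slopes, \eqref{eq:natural} fails only on a set of translation parameters of less than full packing dimension. The next theorem gives a sharper conclusion for almost all slopes, and it shows that some slopes have to be excluded.

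\begin{theorem}\label{thm:typical}
For a fixed vector of slopes $\pmb\rho$, let $E(\pmb\rho)$ be the set of translation parameters for which \eqref{eq:natural} fails.
\begin{enumerate}[{\bf (a)}]
\item Suppose that $\rho_{\max}\le\frac12$, or that $\pmb\rho$ is not a zero of any integer polynomial with constant term $1$. Then $E(\pmb\rho)$ is covered by countably many hyperplanes.
\item There is a vector $\pmb\rho$ of positive slopes for which $E(\pmb\rho)$ has non-empty interior.
\end{enumerate}
\end{theorem}

Codimension one is optimal in (a), as is seen from three similarities of slope $\frac14$, two of which coincide.

We prove Theorems \ref{thm:main} and \ref{thm:overlap} by finding, among the iterates of $\cF$, self-similar systems that have no exact overlaps and whose similarity dimension is almost $s_\cF^*$. Section \ref{sec:sub} reduces the theorems to this statement, and Sections \ref{sec:typ}--\ref{sec:build} prove it. Theorem \ref{thm:typical} is proved in Section \ref{sec:par}.

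\subsection{The self-similar case}

For self-similar sets the equality of the Hausdorff and box dimensions is due to Falconer \cite{Fal}. Hochman \cite{Hoc} proved \eqref{eq:natural} under the \textbf{exponential separation condition} (ESC). It asks for a $c>0$ such that, for infinitely many $n$, different words of length $n$ give similarities that have different slopes or have translations at least $c^n$ apart. Jordan and Rapaport \cite{JR} treated projections of ergodic measures under the same condition.

The exact overlaps conjecture on the line was settled in 2026, independently by OpenAI \cite{OAI} and by Kittle and Kogler \cite{KK}. They showed that the dimension of any self-similar measure is the minimum of $1$ and the ratio of the random walk entropy to the Lyapunov exponent. We use the following consequence, which is the only deep result that we quote.

\begin{theorem}[{\cite[Corollary~1.2]{KK}, see also \cite{OAI}}]\label{thm:KK}
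Let $g_1,\dots,g_q$ be similarities of $\R$ with slopes $0<|r_i|<1$ that freely generate a semigroup. Then their attractor has Hausdorff dimension $\min\{1,s\}$, where $\sum_{i=1}^q|r_i|^s=1$.
\end{theorem}

When there are no breaking points, Theorem \ref{thm:overlap} is just this theorem, and Theorem \ref{thm:main} is the counterpart for sets of the entropy formula of \cite{KK,OAI}. Our contribution concerns systems with breaking points.

\subsection{Previous work on CPLIFS}

Prokaj and Simon \cite{PS1} proved \eqref{eq:natural} when $\cS$ satisfies the ESC and $\Lambda$ avoids the breaking points, and they studied further families in \cite{PS2}. The assumption on the breaking points was removed in \cite{PRS} by means of Hofbauer's Markov diagrams. Prokaj and Raith \cite{PR} later observed that the part of that argument which concerns the diagrams only requires that $\cS$ has no exact overlap. We have the implications
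\[
  \cS\text{ satisfies the ESC}\implies\cS\text{ has no exact overlap}\implies\cF\text{ has no exact overlap}.
\]
The first is strict by the examples in \cite{Bak,BK}. So is the second. If some $f_k$ fixes one of its breaking points, then two elements of $\cS$ commute, even when the functions of $\cF$ are injective and the intervals $f_k(I)$ are disjoint. Thus Theorem \ref{thm:overlap} covers more systems than one reaches by inserting Theorem \ref{thm:KK} into the arguments of \cite{PR,PRS}, and Theorem \ref{thm:main} covers all the others.

To our knowledge, even the equality $\dim_{\rm H}\Lambda=\dim_{\rm B}\Lambda$ was not known for a general CPLIFS. The iterates can have unbounded distortion, so the method of \cite{Fal} does not apply directly. For bi-Lipschitz systems on the line the equality can fail, as Baker, Banaji, Feng, Lai and Xiong \cite{BBFLX} showed.

Approximation from inside by linear systems is also the strategy of \cite{PRS}; see \cite{Far,PeS} for the graph-directed and self-similar settings. We build the subsystems without Markov diagrams, and we use no result of \cite{PR,PRS}.

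\section{Linear subsystems}\label{sec:sub}

\subsection{Coding the branches}

Let $\cA:=\{(k,j):k\in[m],\ j\in[l(k)+1]\}$ be the index set of $\cS$. For $\ba=a_1\dots a_n\in\cA^n$ write
\[
  S_\ba(x):=S_{a_1}\circ\dots\circ S_{a_n}(x)=\rho_\ba x+t_\ba,
  \qquad\text{so that}\qquad
  t_\ba=\sum_{i=1}^n\rho_{a_1\dots a_{i-1}}t_{a_i}.
\]
The empty word stands for the identity. The first coordinates of the letters of $\ba$ form a word $\overline\ba\in[m]^n$, and we say that $\ba$ lies \textbf{over} $\overline\ba$. The \textbf{domain} of $\ba$ is
\[
  D_\ba:=\big\{x\in I: S_{a_{i+1}\dots a_n}(x)\in\overline{J_{a_i}}\ \text{ for all }i\in[n]\big\}.
\]
We call $\ba$ a \textbf{branch} if $D_\ba\neq\emptyset$. In that case $D_\ba$ is a compact interval, possibly a point, on which $f_{\overline\ba}=S_\ba$. The domains of the branches over a given word cover $I$, and any string of consecutive letters of a branch is again a branch.

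Fix a finite set $B\subset\R$ that contains all breaking points.

\begin{definition}
A position $i\in[n]$ is \textbf{critical} for $\bw=k_1\dots k_n$, and for the branches over $\bw$, if $I_{k_{i+1}\dots k_n}\cap B\ne\emptyset$.
\end{definition}

If $i$ is not critical, then $I_{k_{i+1}\dots k_n}$ lies in a single interval $J_{k_i,j}$. So all branches over $\bw$ have the same letter $a_i=(k_i,j)$ at this position, and $f_{k_i}=S_{a_i}$ on the whole of $I_{k_{i+1}\dots k_n}$.

The \textbf{$L$-blocks} of a word of length $n$ are the $\lfloor n/L\rfloor$ strings that occupy the positions $(j-1)L+1,\dots,jL$, where $1\le j\le n/L$.

\subsection{A submultiplicative pressure}

It is easier to count functions than intervals. Let $\cG_n:=\{f_\bw|_I:\bw\in[m]^n\}$, again without multiplicity, and for $s\ge 0$ set
\begin{equation}\label{eq:Psi}
  Z_n(s):=\sum_{g\in\cG_n}\Lip(g)^s,\qquad \Psi(s):=\lim_{n\to\infty}\frac1n\log Z_n(s).
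\end{equation}
Here $\Lip$ is the Lipschitz constant on $I$, and throughout the paper $0^0:=1$. The limit exists because $Z_{n+n'}(s)\le Z_n(s)Z_{n'}(s)$. As $\rho_{\min}^n\le\Lip(g)\le\rho_{\max}^n$ for $g\in\cG_n$, the function $\Psi$ is continuous and strictly decreasing, and it has a unique zero $\widehat s\ge0$. Since $|g(I)|\le\Lip(g)|I|$, we have $\Phi^*\le\Psi$, and so
\begin{equation}\label{eq:easy}
  s_\cF^*\le\widehat s.
\end{equation}

The next lemma is a variant of the standard bound $\overline{\dim}_{\rm B}\Lambda\le s_\cF$, for which see \cite{Bar}.

\begin{lemma}\label{lem:upper}
$\overline{\dim}_{\rm B}\Lambda\le\min\{1,\widehat s\,\}$.
\end{lemma}

\begin{proof}
Let $s>\widehat s$, so that $C:=\sum_{n\ge0}Z_n(s)<\infty$, and let $0<r<|I|$. At most $C(|I|/r)^s$ functions $g\in\bigcup_{n\ge0}\cG_n$ satisfy $|g(I)|>r$. For $x\in\Lambda$ take a sequence $k_1k_2\dots$ with $x\in I_{k_1\dots k_n}$ for all $n$, and consider the first $n$ with $|I_{k_1\dots k_n}|\le r$. This interval has the form $g(f_k(I))$, where $g$ is one of the functions just counted and $k\in[m]$. Hence at most $mC(|I|/r)^s$ intervals of length $r$ are needed to cover $\Lambda$.
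\end{proof}

\subsection{Proof using the subsystems}

The lower bound comes from the following proposition, which is proved in Section \ref{sec:build}.

\begin{proposition}\label{prop:sub}
Let $s\ge0$ satisfy $\Psi(s)>0$. Then there are a compact interval $U\subset I$ that contains a cylinder interval, words $\bw_1,\dots,\bw_q$ of equal length, and similarities $g_1,\dots,g_q$ with a common slope $\lambda$, such that
\begin{enumerate}[{\bf (a)}]
\item $f_{\bw_i}=g_i$ on $U$ and $g_i(U)\subset U$, for all $i\in[q]$;
\item $g_1,\dots,g_q$ freely generate a semigroup;
\item $q|\lambda|^s>1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that
\begin{equation}\label{eq:goal}
  s_\cF^*=\widehat s\qquad\text{and}\qquad\dim_{\rm H}\Lambda\ge\min\{1,\widehat s\,\}.
\end{equation}
Together with Lemma \ref{lem:upper} this gives the theorem. If $\widehat s=0$, then \eqref{eq:goal} follows from \eqref{eq:easy}. Otherwise take $s\in(0,\widehat s)$ and apply Proposition \ref{prop:sub}. Let $I_\bv\subset U$, and let $n$ be the length of the words $\bw_i$.

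The compact set $U\cap\Lambda$ is non-empty, and by (a) every $g_i$ maps it into itself. It therefore contains the attractor of $\{g_i\}_{i=1}^q$. By (b), (c) and Theorem \ref{thm:KK}, we get $\dim_{\rm H}\Lambda\ge\min\{1,s\}$.

The $q^r$ similarities $g_{i_1}\circ\dots\circ g_{i_r}$ are different and have the same slope. So they map $I_\bv$ to $q^r$ different intervals of length $|\lambda|^r|I_\bv|$, and by (a) these belong to $\mathcal{C}_{rn+|\bv|}$. Hence $\Phi^*(s)\ge\frac1n\log(q|\lambda|^s)>0$, that is, $s<s_\cF^*$. Letting $s\to\widehat s$ and using \eqref{eq:easy}, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:overlap}]
If there is no exact overlap, then $\bw\mapsto f_\bw|_I$ is a bijection from $[m]^n$ to $\cG_n$, and so $\Phi\le\Psi$. By \eqref{eq:goal}, $s_\cF\le\widehat s=s_\cF^*\le s_\cF$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Which branches carry the pressure?}\label{sec:typ}

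In this section we fix $s\ge0$ with $P:=\Psi(s)>0$ and write $Z_n:=Z_n(s)$. For a set $\cE$ of branches, put
\[
  \cG_n(\cE):=\{f_{\overline\ba}|_I:\ba\in\cE\cap\cA^n\},\qquad Z_n(\cE):=\sum_{g\in\cG_n(\cE)}\Lip(g)^s.
\]

\begin{definition}
The set $\cE$ is \textbf{negligible} if $\limsup_{n\to\infty}\frac1n\log Z_n(\cE)<P$.
\end{definition}

Subsets and finite unions of negligible sets are negligible. The set of all branches is not. We will use the following criterion twice.

\begin{lemma}\label{lem:rare}
Let $\alpha,c>0$. For all sufficiently large $L$ the following holds. Let $\cH$ be a finite set of Lipschitz self-maps of $I$ with
\[
  \sum_{h\in\cH}\Lip(h)^s\le e^{(P-c)L}.
\]
For a branch $\ba$ write $\overline\ba=\bw_1\dots\bw_N\bw'$, where $\bw_1,\dots,\bw_N$ are the $L$-blocks. Suppose that for every long enough $\ba\in\cE$ there are at least $\alpha N$ indices $j$ such that $f_{\bw_j}$ agrees with an element of $\cH$ on $I_{\bw_{j+1}\dots\bw_N\bw'}$. Then $\cE$ is negligible.
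\end{lemma}

\begin{proof}
Let $L$ be so large that $Z_L\le e^{(P+\alpha c/3)L}$ and $2\le e^{\alpha cL/3}$. For large $n$, every element of $\cG_n(\cE)$ is a composition $h_1\circ\dots\circ h_N\circ g$, where $g\in\cG_{n-NL}$, at least $\alpha N$ of the $h_j$ are taken from $\cH$, and the others from $\cG_L$. There are at most $2^N$ ways to choose which indices use $\cH$. Lipschitz constants are submultiplicative, so
\[
  Z_n(\cE)\le Z_{n-NL}\,2^N e^{(P+\alpha c/3)LN-\alpha cLN}\le m^L e^{(P-\alpha c/3)LN}.\qedhere
\]
\end{proof}

\subsection{Critical positions}

A short cylinder interval can pass from one point of $B$ to another in a few steps only if the first point is mapped exactly to the second. Exponentially many words may do this, but near the starting point they define only polynomially many functions. This is why no separation is needed in the next lemma.

\begin{lemma}\label{lem:critical}
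For every $\alpha\in(0,1)$, the set of branches $\ba$ with more than $\alpha|\ba|$ critical positions is negligible.
\end{lemma}

\begin{proof}
For $L\ge6/\alpha$, consider the functions
\begin{equation}\label{eq:germ}
  x\mapsto\begin{cases} b'+\lambda_-(x-b), & x\le b,\\ b'+\lambda_+(x-b), & x\ge b,\end{cases}
\end{equation}
where $b,b'\in B$ and each of $\lambda_\pm$ is a product of at most $L$ slopes of $\cS$. Restrict them to $I$ and compose them with the nearest point projection onto $I$. This gives a set $\Gamma_L$ of at most $|B|^2(L+1)^{2|\cA|}$ self-maps of $I$, all $1$-Lipschitz. Let
\[
  \cH:=\big\{g\circ\gamma\circ g':\ \gamma\in\Gamma_L,\ g\in\cG_r,\ g'\in\cG_{r'},\ r+r'\le(1-\alpha/3)L\big\}.
\]
Since $Z_r=e^{Pr+o(r)}$ and $P>0$, for all large $L$ we have
\[
  \sum_{h\in\cH}\Lip(h)^s\le|\Gamma_L|\sum_{r+r'\le(1-\alpha/3)L}Z_rZ_{r'}\le e^{(P-\alpha P/4)L}.
\]
Fix such an $L$, large enough for Lemma \ref{lem:rare} with the constants $\alpha/4$ and $\alpha P/4$.

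Choose $\eta>0$ so small that for all $b,b'\in B$ and all words $\bu$ of length at most $L$,
\begin{enumerate}[{\bf (i)}]
\item $f_\bu$ is linear on $[b-\eta,b]$ and on $[b,b+\eta]$;
\item if $|f_\bu(b)-b'|\le\eta$, then $f_\bu(b)=b'$.
\end{enumerate}
Take $n_0$ with $\rho_{\max}^{n_0}|I|\le\eta$.

Let $k_1\dots k_n$ have more than $\alpha n$ critical positions. Call its $j$-th $L$-block crowded if $jL\le n-n_0$ and the block contains at least $\alpha L/2$ critical positions. At most $\alpha n/2+n_0+L$ critical positions lie outside the crowded blocks. So for large $n$ there are at least $\alpha n/(4L)$ crowded blocks.

Let $i<i'$ be the first and the last critical position in a crowded block, and let $\bu:=k_{i+1}\dots k_{i'}$. Then $L\ge|\bu|\ge\alpha L/2-1\ge\alpha L/3$. The interval $V:=I_{k_{i'+1}\dots k_n}$ contains some $b\in B$, and $f_\bu(V)=I_{k_{i+1}\dots k_n}$ contains some $b'\in B$. Both have length at most $\eta$. By (ii), $f_\bu(b)=b'$, and then by (i), $f_\bu$ agrees on $V$ with a function of the form \eqref{eq:germ}. As $f_\bu(V)\subset I$, it agrees on $V$ with an element of $\Gamma_L$. The block has at most $(1-\alpha/3)L$ letters outside $\bu$. Thus the function of the whole block agrees with an element of $\cH$ on $I_{k_{jL+1}\dots k_n}$, and Lemma \ref{lem:rare} applies.
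\end{proof}

\begin{corollary}\label{cor:infinite}
If $\Psi(s)>0$ for some $s\ge0$, then $\Lambda$ is infinite.
\end{corollary}

\begin{proof}
If $\Lambda$ were finite, we could take $B\supset\Lambda$. Every cylinder interval meets $\Lambda$, so all positions would be critical. By Lemma \ref{lem:critical} the set of all branches would be negligible.
\end{proof}

\subsection{Frequencies of letters}

For a non-empty word $\ba$ over $\cA$, let $\fr(\ba)$ be the probability vector on $\cA$ that lists the frequencies of its letters. Given a probability vector $p$ and $\delta>0$, we call $\ba$ \textbf{$(p,\delta)$-bad} if $\|\fr(\ba)-p\|_1>\delta$.

\begin{definition}
A word $\ba\in\cA^n$ is \textbf{$(p,\delta,L)$-balanced} if at most $\delta n/L$ of its $L$-blocks are $(p,\delta)$-bad.
\end{definition}

This property becomes stronger when $\delta$ decreases.

\begin{lemma}\label{lem:balanced}
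There is a probability vector $p$ such that, for every $\delta>0$ and all sufficiently large $L$, the set of $(p,\delta,L)$-balanced branches is not negligible.
\end{lemma}

\begin{proof}
For a set $Y$ of probability vectors, let $\cE_Y$ be the set of branches with $\fr(\ba)\in Y$. Let $X$ be the set of vectors that have no neighbourhood $Y$ with $\cE_Y$ negligible. Then $X$ is closed, and $\cE_Y$ is negligible for every compact $Y$ disjoint from $X$. Since the simplex is compact, $X\ne\emptyset$. Choose $p\in X$ with the largest Euclidean norm $\|p\|$.

Put $\tau:=\delta^3/(6|\cA|)$ and $Y:=\{y:\|y\|^2\ge\|p\|^2+\tau\}$. The set $\cE_Y$ is negligible, so there is a $c>0$ with $Z_L(\cE_Y)\le e^{(P-c)L}$ for all large $L$. Apply Lemma \ref{lem:rare} with $\cH=\cG_L(\cE_Y)$. For all large $L$, the branches in which a proportion at least $\tau$ of the $L$-blocks belong to $\cE_Y$ form a negligible set. We remove this set from the non-negligible set of branches with $\|\fr(\ba)-p\|<\tau$. What remains is not negligible.

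Let $\ba$ be a remaining branch, and let $y_1,\dots,y_N$ be the frequency vectors of its $L$-blocks. As $\|y_j\|\le1$, the mean of $\|y_j\|^2$ is at most $\|p\|^2+2\tau$. If $\ba$ is long enough, the mean $\overline y$ of the $y_j$ satisfies $\|\overline y-p\|\le2\tau$. Therefore
\[
  \frac1N\sum_{j=1}^N\|y_j-p\|^2=\frac1N\sum_{j=1}^N\|y_j\|^2-\|p\|^2-2\langle p,\overline y-p\rangle\le6\tau .
\]
A $(p,\delta)$-bad block has $\|y_j-p\|^2>\delta^2/|\cA|$, so there are at most $\delta N$ such blocks. Thus all but finitely many of the remaining branches are $(p,\delta,L)$-balanced.
\end{proof}

\section{What makes a family of similarities free?}\label{sec:free}

This section concerns only the self-similar system $\cS$, which may have many exact overlaps. We show that, after fixing a small amount of information about balanced words, any identity between their compositions has to hold block by block.

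\begin{proposition}\label{prop:free}
For every $\varepsilon>0$ there are $\delta>0$ and positive integers $M,L_0$ with the following property. Let $p$ be a probability vector, let $L\ge L_0$, and let $n$ be a multiple of $ML$. Then the $(p,\delta,L)$-balanced words in $\cA^n$ can be split into at most $e^{\varepsilon n}$ classes such that
\begin{enumerate}[{\bf (a)}]
\item the slope $\rho_\ba$ is constant on each class;
\item if $\ba_1,\dots,\ba_r,\bb_1,\dots,\bb_r$ all belong to one class and $S_{\ba_1\dots\ba_r}=S_{\bb_1\dots\bb_r}$, then corresponding $ML$-blocks of $\ba_1\dots\ba_r$ and $\bb_1\dots\bb_r$ define the same similarity.
\end{enumerate}
\end{proposition}

The proof is arithmetic. A non-zero number cannot be very small in some absolute values unless it is large in others. The use of this principle for overlapping constructions goes back to Garsia \cite{Gar}.

\subsection{A product formula}

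Our parameters may be transcendental, so we need the product formula for finitely generated fields that underlies Moriwaki's heights \cite{Mor}; see also \cite[Section~3.2]{CM}. We recall the construction in order to secure property (c) below. By an archimedean absolute value we mean $y\mapsto|\iota(y)|$, where $\iota$ is a field embedding into $\mathbb{C}$.

\begin{lemma}\label{lem:product}
There are a field $\mathbb{K}\subset\mathbb{C}$ containing $\rho_a$ and $t_a$ for all $a\in\cA$, a measure space $(\Omega,\nu)$, and absolute values $|\cdot|_\omega$ on $\mathbb{K}$, $\omega\in\Omega$, such that
\begin{enumerate}[{\bf (a)}]
\item $|\cdot|_\omega$ is archimedean on a set $\Omega_\infty$ of finite measure, and ultrametric elsewhere;
\item for every $y\in\mathbb{K}\setminus\{0\}$, the function $\omega\mapsto\log|y|_\omega$ is integrable and has integral $0$;
\item the set $\{\omega\in\Omega_\infty:\max_{a\in\cA}|\rho_a|_\omega<1\}$ has positive measure.
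\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=(x_1,\dots,x_d)$ be a transcendence basis of the field generated by the numbers $\rho_a,t_a$. If $d=0$, then $\mathbb{C}^d$ and the torus below are single points. Let $\mathbb{K}\subset\mathbb{C}$ be a finite Galois extension of $\mathbb{Q}(x)$ containing these numbers, and let $G$ be its Galois group. Let $\theta$ be a primitive element, with minimal polynomial $F(x,T)\in\mathbb{Q}(x)[T]$, and write $\rho_a=r_a(x,\theta)$ with $r_a\in\mathbb{Q}(x)[T]$.

No denominator in $F$ or $r_a$ vanishes at $x$, and $\theta$ is a simple root. By the implicit function theorem there is an open neighbourhood $W\subset\mathbb{C}^d$ of $x$ on which $F(z,\cdot)$ has a root $\theta(z)$ with $|r_a(z,\theta(z))|<1$ for all $a$. So for every $z\in W$ with algebraically independent coordinates, $x\mapsto z$ extends to an embedding of $\mathbb{K}$ that sends all $\rho_a$ into the open unit disc. Since $x$ is real, $W$ contains a point with non-zero rational coordinates. Dividing the $x_i$ by these coordinates, and rescaling $W$ accordingly, we may assume that $(1,\dots,1)\in W$.

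Let $\mathbb{T}$ be the set of points of the torus $\{|z_1|=\dots=|z_d|=1\}$ with algebraically independent coordinates. It has full measure for the Haar probability $dz$, and $\mathbb{T}\cap W$ has positive measure. A Borel choice of a root of $F(z,\cdot)$ gives embeddings $\iota_z:\mathbb{K}\to\mathbb{C}$ with $\iota_z(x)=z$, for $z\in\mathbb{T}$. Put $|y|_z:=|\iota_z(y)|$.

Let $\Pi$ be the set of prime elements of the factorial ring $\mathbb{Z}[x]$, taken up to sign; it includes the prime numbers. For $\pi\in\Pi$ the logarithmic Mahler measure $\mu(\pi):=\int_{\mathbb{T}}\log|\pi(z)|\,dz$ is finite and non-negative, by Jensen's formula and induction on the number of variables. So $|y|_\pi:=\exp(-\mu(\pi)\operatorname{ord}_\pi y)$ is an ultrametric, possibly trivial, absolute value on $\mathbb{Q}(x)$. Fix one extension of it to $\mathbb{K}$. The identity
\begin{equation}\label{eq:base}
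  \sum_{\pi\in\Pi}\log|y|_\pi+\int_{\mathbb{T}}\log|y|_z\,dz=0
\end{equation}
holds when $y$ is prime or $y=\pm1$, and hence for all non-zero $y\in\mathbb{Q}(x)$.

Let $\Omega:=(\Pi\sqcup\mathbb{T})\times G$, with counting measure on $\Pi$ and $G$, and set $|y|_{(\xi,\sigma)}:=|\sigma y|_\xi$. Then (a) holds with $\Omega_\infty=\mathbb{T}\times G$. Every embedding that extends $x\mapsto z$ is of the form $\iota_z\circ\sigma$, and this gives (c).

Finally, let $y\ne0$, and let $c_i\in\mathbb{Q}(x)$ be the coefficients of its monic minimal polynomial. Then $|\sigma y|_z\le1+\max_i|c_i|_z$, and $|\sigma y|_\pi\le1$ for all but finitely many $\pi$. The same reasoning applies to $1/y$, so $\log|y|_\omega$ is integrable. Its integral is the left side of \eqref{eq:base} for the norm $\prod_{\sigma\in G}\sigma y\in\mathbb{Q}(x)$, and (b) follows.
\end{proof}

\subsection{Splitting a relation into blocks}

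\begin{proof}[Proof of Proposition \ref{prop:free}]
Define the integrable function
\[
  H(\omega):=\mathbf{1}_{\Omega_\infty}(\omega)+\max_{a\in\cA}\big|\log|\rho_a|_\omega\big|+\max_{a\in\cA}\log^+|t_a|_\omega .
\]
For any $y_1,\dots,y_k\in\mathbb{K}$ we have
\begin{equation}\label{eq:sum}
  \log|y_1+\dots+y_k|_\omega\le\max_i\log|y_i|_\omega+H(\omega)\log k .
\end{equation}
By Lemma \ref{lem:product}(c) there are $\gamma,H_0>0$ and a set $\Omega_0\subset\Omega_\infty$ of positive measure on which $H\le H_0$ and $\log|\rho_a|_\omega\le-\gamma$ for all $a$. Fix an integer $Q$ with
\begin{equation}\label{eq:Q}
  Q\gamma\,\nu(\Omega_0)>14\int H\,d\nu .
\end{equation}
Then choose $M>\max\{Q,2H_0/\gamma\}$, $0<\delta\le1/(3M)$ and $L_0\ge M$, in this order, so that
\begin{equation}\label{eq:cost}
  \Big(\frac QM+3M^2\delta\Big)\log|\cA|+|\cA|\,\frac{\log(L+1)}{L}\le\varepsilon\qquad\text{for all }L\ge L_0.
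\end{equation}

\emph{The classes.} Let $\ba\in\cA^n$ be $(p,\delta,L)$-balanced. Put $N:=n/L$ and index the $L$-blocks of $\ba$ cyclically by $\mathbb{Z}/N\mathbb{Z}$. Call the $i$-th $L$-block regular if, for every $j\ge1$, at most $j/(3M)$ of the blocks with indices $i,i+1,\dots,i+j-1$ are $(p,\delta)$-bad. (Such indices are often called Pliss times.) By the maximal ergodic inequality for the rotation $i\mapsto i+1$, at most $3M\delta N$ blocks are not regular.

Each $ML$-block consists of $M$ consecutive $L$-blocks. We put two words into the same class if they agree in
\begin{enumerate}[{\bf (i)}]
\item the frequency vector of each $L$-block, and hence in the positions of the regular blocks;
\item all letters of the last $Q$ of the $L$-blocks in each $ML$-block;
\item all letters of each $ML$-block whose first $L$-block is not regular.
\end{enumerate}
There are at most $(L+1)^{|\cA|N}|\cA|^{Qn/M+3M^2\delta n}$ classes, which is at most $e^{\varepsilon n}$ by \eqref{eq:cost}. Assertion (a) follows from (i).

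\emph{A non-zero number.} Suppose that (b) fails. Take the first pair of corresponding $ML$-blocks that define different similarities, and cancel the preceding ones from the identity $S_{\ba_1\dots\ba_r}=S_{\bb_1\dots\bb_r}$. Number the remaining $L$-blocks by $j=0,1,\dots$. By (i), the product $R_j$ of the slopes of the blocks $0,\dots,j-1$ is the same on both sides. Let $d_j$ be the difference between the translation parts of the two $j$-th blocks. The identity says that $\sum_jR_jd_j=0$. Put $M':=M-Q$. By (ii), $d_j=0$ for $M'\le j<M$, so
\begin{equation}\label{eq:carry}
  y:=\sum_{j<M'}\frac{R_j}{R_{M'}}\,d_j=-\sum_{j\ge M}\frac{R_j}{R_{M'}}\,d_j .
\end{equation}
The similarities of the two leading $ML$-blocks differ by the constant $R_{M'}y$. Hence $y\ne0$.

\emph{The size of $y$.} Fix $\omega$, and write $H=H(\omega)$ and $\chi=\chi(\omega):=\sum_ap_a\log|\rho_a|_\omega$. Each $d_j$ is a sum of $2L$ terms of absolute value at most $e^{LH}$, so \eqref{eq:sum} gives
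\begin{equation}\label{eq:d}
  \log|d_j|_\omega\le2LH.
\end{equation}
Every $\bb\in\cA^L$ satisfies $\big|\log|\rho_\bb|_\omega-L\chi\big|\le LH\|\fr(\bb)-p\|_1$. By (i), the frequency vectors of the $L$-blocks of $\ba_1\dots\ba_r$ repeat with period $N$, and by (iii), the block numbered $0$ is regular. Therefore
\begin{equation}\label{eq:R}
  \big|\log|R_j|_\omega-jL\chi\big|\le\Big(\delta+\frac2{3M}\Big)jLH\le\frac{jLH}{M}\qquad\text{for all }j.
\end{equation}

Assume first that $\chi\ge-2H/M$. For $j<M'$, \eqref{eq:R} gives
\[
  \log|R_j/R_{M'}|_\omega\le-(M'-j)L\chi+\frac{(j+M')LH}{M}\le4LH.
\]
We use the first sum in \eqref{eq:carry}. From \eqref{eq:sum}, \eqref{eq:d} and $\log M\le L$ we get $\log|y|_\omega\le7LH$.

Assume now that $\chi<-2H/M$. For $j\ge M$, \eqref{eq:R} gives
\[
  \log|R_j/R_{M'}|_\omega\le(j-M')L\Big(\chi+\frac HM\Big)+\frac{2M'LH}{M}\le\frac{(j-M')L\chi}2+2LH.
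\]
So the terms of the second sum in \eqref{eq:carry} are dominated by a geometric sequence with first term $e^{QL\chi/2+4LH}$ and ratio $e^{L\chi/2}<1$. If $\omega$ is ultrametric, this first term bounds $|y|_\omega$. If $\omega\in\Omega_\infty$, then $H\ge1$ and the ratio is at most $e^{-L/M}\le e^{-1}$, so twice the first term bounds $|y|_\omega$. Either way,
\[
  \log|y|_\omega\le\frac{QL\chi}2+5LH.
\]

On $\Omega_0$ we have $\chi\le-\gamma<-2H/M$, so the second estimate applies there. Thus for every $\omega\in\Omega$,
\[
  \log|y|_\omega\le7LH(\omega)-\frac{QL\gamma}{2}\,\mathbf{1}_{\Omega_0}(\omega).
\]
By \eqref{eq:Q} the right side has a negative integral. This contradicts Lemma \ref{lem:product}(b).
\end{proof}

\section{Building the subsystems}\label{sec:build}

The branches found in Section \ref{sec:typ} may have very short domains, and they need not be composable with each other. We will replace them by other branches over the same words. For this we need many disjoint linear copies of one interval.

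\begin{lemma}\label{lem:horseshoe}
Suppose that $\Lambda$ is infinite. Then there are a compact interval $U\subset I$, a word $\bv$ with $I_\bv\subset U$, and two words $\bu_0,\bu_1$ of equal length such that $f_{\bu_0}$ and $f_{\bu_1}$ map $U$ linearly onto disjoint subintervals of $U$.
\end{lemma}

\begin{proof}
Let $\phi\in\Lambda$ be the fixed point of $f_1$. As $f_1$ is finite-to-one, the sets $f_1^n(\Lambda)\subset\Lambda$ are infinite. They shrink to $\phi$, so $\phi$ is an accumulation point of $\Lambda$.

For small $\eta>0$, the function $f_1$ is linear on $[\phi-\eta,\phi)$ and on $(\phi,\phi+\eta]$, and it maps each of these two sides into one of them. Any self-map of a two-element set equals its own third iterate. Take $y_0\in\Lambda$ on one of the sides and let $y:=f_1(y_0)$. Then $h:=f_1^2$ maps the side containing $y$ linearly into itself.

Let $U$ be the interval with endpoints $\phi$ and $y$. The point $h(y)\in\Lambda$ is interior to $U$, so some cylinder interval $I_\bv$, with $|\bv|$ even, lies in the interior of $U$. The intervals $h^j(U)$ have $\phi$ as an endpoint and shrink to it. So for large $j$, the function $f_\bv$ is linear on $h^j(U)$, and $h^j(U)\cap I_\bv=\emptyset$. Take $\bu_0:=1^{|\bv|+2j}$ and $\bu_1:=\bv1^{2j}$.
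\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sub}]
Let $P:=\Psi(s)>0$. By Corollary \ref{cor:infinite} we can take $U,\bv,\bu_0,\bu_1$ from Lemma \ref{lem:horseshoe}. Let $p$ be the vector of Lemma \ref{lem:balanced}.

\emph{Choice of the constants.} Apply Proposition \ref{prop:free} with $\varepsilon=P/4$ to obtain $\delta,M,L_0$. Its conclusion survives if we decrease $\delta$, so we may assume that
\begin{equation}\label{eq:delta}
  \delta\le\tfrac14,\qquad\delta\big(\log|\cA|+s\log(1/\rho_{\min})\big)\le P/4.
\end{equation}
Fix $L\ge\max\{L_0,4/P\}$ for which the set of $(p,\delta/2,L)$-balanced branches is not negligible, and put $K:=ML$. By appending letters to $\bv$ we make $|\bv|$ a multiple of $K$; the inclusion $I_\bv\subset U$ persists. Finally, fix $\alpha>0$ with
\begin{equation}\label{eq:alpha}
  \big(K+|\bu_0|\log_2|\cA|\big)\alpha<\delta/2 .
\end{equation}

Let $\cE$ be the set of $(p,\delta/2,L)$-balanced branches $\ba$ with at most $\alpha|\ba|$ critical positions. By Lemma \ref{lem:critical}, $\cE$ is not negligible. So there are arbitrarily large $n$ with
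\begin{equation}\label{eq:large}
  Z_n(\cE)\ge e^{7Pn/8}.
\end{equation}
Take such an $n$. For each $g\in\cG_n(\cE)$ choose a branch $\ba(g)\in\cE\cap\cA^n$, lying over a word $\bw(g)$, with $g=f_{\bw(g)}|_I$.

\emph{A common interval of linearity.} Fix a word $\bz$ over $[m]$ with $|\bz|<K$ such that $K$ divides $n+|\bz|$. Branches over $\bw(g)$ can differ only at critical positions. Hence there are at most $C_n:=|\cA|^{|\bv|+K+\alpha n}$ branches over $\bv\bw(g)\bz$. Let $k$ be the least multiple of $K$ with $2^k\ge4C_n$. The $2^k$ intervals $f_\bu(U)$, where $\bu\in\{\bu_0,\bu_1\}^k$, are pairwise disjoint. For a given $g$, at most $2C_n$ of them contain an endpoint of the domain of a branch over $\bv\bw(g)\bz$. Each of the others lies inside such a domain.

By averaging over $\bu$, we find a word $\bu\in\{\bu_0,\bu_1\}^k$ and a set $\cG\subset\cG_n(\cE)$ with
\begin{equation}\label{eq:half}
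  \sum_{g\in\cG}\Lip(g)^s\ge\tfrac12Z_n(\cE),
\end{equation}
such that for each $g\in\cG$ the interval $f_\bu(U)$ lies in the domain of a branch $\ba'(g)$ over $\bv\bw(g)\bz$. As $f_\bu$ is linear on $U$, it agrees on $U$ with $S_\bb$ for some branch $\bb$ over $\bu$. Put $\widehat\ba(g):=\ba'(g)\bb$. The length $n'$ of this word is a multiple of $K$ that does not depend on $g$, and
\begin{equation}\label{eq:linear}
  f_{\bv\bw(g)\bz\bu}=S_{\widehat\ba(g)}\ \text{ on }U,\qquad S_{\widehat\ba(g)}(U)\subset I_\bv\subset U .
\end{equation}

\emph{Comparison with the original branch.} Call a $K$-block of $\widehat\ba(g)$ clean if it lies within the part over $\bw(g)$ and contains no critical position of $\bw(g)$. The other blocks contain at most
\[
  K\alpha n+|\bv|+K+k|\bu_0|\le\big(K+|\bu_0|\log_2|\cA|\big)\alpha n+O(1)
\]
letters. For large $n$ this is at most $\delta n/2$, by \eqref{eq:alpha}. In particular $n'\le n+\delta n/2\le9n/8$.

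On the clean blocks $\widehat\ba(g)$ coincides with every branch over $\bw(g)$, and this has three consequences. First, $\widehat\ba(g)$ is $(p,\delta,L)$-balanced, since its $L$-blocks inside the clean blocks are $L$-blocks of $\ba(g)$. Second, $\Lip(g)$ is at most the absolute value of the product of the slopes of the clean blocks, so
\begin{equation}\label{eq:slope}
  |\rho_{\widehat\ba(g)}|\ge\rho_{\min}^{\delta n'}\Lip(g).
\end{equation}
Third, the function $g$ is determined on all of $I$ by the following data:
\begin{enumerate}[{\bf (i)}]
\item the positions and the letters of the blocks that are not clean;
\item the similarities defined by the clean blocks.
\end{enumerate}
Indeed, we can compute $g(x)$ for $x\in I$ by reading the part over $\bw(g)$ from right to left. At a clean block we apply its similarity, and at any other position we apply the function of $\cF$ named by the letter.

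\emph{Selection of a free family.} Split $\cG$ according to the data (i) and the class of $\widehat\ba(g)$ in Proposition \ref{prop:free}. There are at most $2^{n'/K}|\cA|^{\delta n'}e^{Pn'/4}$ parts, and $2^{1/K}\le e^{P/4}$. By \eqref{eq:delta}, \eqref{eq:large}, \eqref{eq:half} and \eqref{eq:slope}, one part $\cG'$ satisfies
\[
  \sum_{g\in\cG'}|\rho_{\widehat\ba(g)}|^s\ge\tfrac12\,e^{7Pn/8-3Pn'/4}\ge\tfrac12\,e^{Pn/32}>1,
\]
provided that $n$ is large. The similarities $S_{\widehat\ba(g)}$, $g\in\cG'$, have a common slope by Proposition \ref{prop:free}(a). So they satisfy assertion (c), and assertion (a) is \eqref{eq:linear}.

It remains to check (b). Suppose that two compositions of these similarities are equal. Comparing slopes shows that they have the same number of factors, say
\[
  S_{\widehat\ba(h_1)\dots\widehat\ba(h_r)}=S_{\widehat\ba(h'_1)\dots\widehat\ba(h'_r)},\qquad h_i,h'_i\in\cG'.
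\]
By Proposition \ref{prop:free}(b), corresponding $K$-blocks of $\widehat\ba(h_i)$ and $\widehat\ba(h_i')$ define the same similarity. So $h_i$ and $h'_i$ share the data (ii). They share the data (i) because both lie in $\cG'$. Hence $h_i=h_i'$ for all $i$.
\end{proof}

\section{Which parameters are exceptional?}\label{sec:par}

\subsection{The case of small or generic slopes}

\begin{proof}[Proof of Theorem \ref{thm:typical}(a)]
Suppose that \eqref{eq:natural} fails. By Theorem \ref{thm:overlap}, $f_\bu=f_\bv$ on $I$ for two different words of equal length. There are branches $\ba$ over $\bu$ and $\bb$ over $\bv$ whose domains share a non-degenerate interval, and then $S_\ba=S_\bb$. After cancelling the common prefix we may assume that $a_1\ne b_1$. The equation $t_\ba=t_\bb$ reads
\begin{equation}\label{eq:hyper}
  \sum_{e\in\cA}c_et_e=0,\qquad c_e:=\sum_{i:\,a_i=e}\rho_{a_1\dots a_{i-1}}-\sum_{i:\,b_i=e}\rho_{b_1\dots b_{i-1}}.
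\end{equation}
The coefficient $c_{a_1}$ is an integer polynomial in $\pmb\rho$ with constant term $1$. Also, if $\rho_{\max}\le\frac12$, then $c_{a_1}-c_{b_1}\ge2-2\sum_{i=1}^{|\ba|-1}2^{-i}>0$. So under either hypothesis, \eqref{eq:hyper} puts the vector $(t_e)_{e\in\cA}$ on one of countably many hyperplanes that depend only on $\pmb\rho$.

For each $k$ choose $j(k)$ with $0\in\overline{J_{k,j(k)}}$. Then
\[
  t_{k,j(k)}=f_k(0),\qquad t_{k,j+1}-t_{k,j}=(\rho_{k,j}-\rho_{k,j+1})\,b_{k,j}.
\]
Neighbouring slopes are different. Thus $(t_e)_{e\in\cA}$ is the image of the translation parameters under one of finitely many invertible linear maps, and the claim follows.
\end{proof}

\subsection{The case of the golden mean}

We place the well-known exact overlap for the golden mean in a region that every orbit leaves within three steps. This keeps the natural dimension below $1$.

\begin{proof}[Proof of Theorem \ref{thm:typical}(b)]
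Let $\lambda:=(\sqrt5-1)/2$, so that $\lambda+\lambda^2=1$. Start with
\[
  f_1(x)=f_2(x)=\begin{cases}\lambda+\frac{x-1}{10},&x\le1,\\ \lambda x,&x\ge1,\end{cases}
  \qquad f_3(x)=\frac x{10}+3,
\]
and with the intervals
\[
  V=[0,4],\quad V_0=[2.9,\,3.5],\quad V_1=[1.7,\,2.2],\quad V_2=[1.02,\,1.4],\quad V_3=[0,\,0.95].
\]
For $k\in\{1,2\}$, $j\in\{0,1,2\}$ and $\bw\in\{1,2\}^3$ we have
\[
  f_k(V)\subset V,\quad f_3(V)\subset V_0,\quad f_k(V_j)\subset V_{j+1},\quad f_k(V_3)\subset V_3,\quad f_\bw(V)\subset V_3,
\]
and in each case the image lies in the interior. The breaking points lie strictly between $V_3$ and $V_2$. All of this remains true on an open neighbourhood of the five translation parameters. Let $\cF$ be any system in this neighbourhood. Then $I\subset V$.

Write a word as $\bw=\bw_r3\,\bw_{r-1}3\dots\bw_13\,\bw_0$, where $r\ge0$ and the $\bw_i$ are possibly empty words over $\{1,2\}$. On $V$, the slopes of $f_{\bw_0}$ lie between $10^{-|\bw_0|}$ and $10^{3-|\bw_0|}$. For $i\ge1$ the function $f_{\bw_i3}$ is linear on $V$, with slope
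\[
  \lambda^{\min\{j,3\}}\,10^{-1-\max\{j-3,0\}},\qquad\text{where }j=|\bw_i|.
\]
All functions are increasing, so $|I_\bw|$ is comparable to the product of these slopes and $10^{-|\bw_0|}$. For $s>\log_{10}2$ put
\[
  R_\kappa(s):=10^{-s}\Big(1+2\lambda^s+4\lambda^{2s}+\frac{\kappa\lambda^{3s}}{1-2\cdot10^{-s}}\Big),\qquad\kappa\in\{7,8\}.
\]
Each $R_\kappa$ decreases strictly from $\infty$ to $0$; let $s_\kappa$ solve $R_\kappa(s_\kappa)=1$. Since $R_7<R_8$ and $R_8(1)<0.62$, we have $s_7<s_8<1$. The series $\sum_\bw|I_\bw|^s$ over all finite words converges if and only if $s>\log_{10}2$ and $R_8(s)<1$. Hence $s_\cF=s_8$.

To the right of the breaking points, write $f_k(x)=\lambda x+\tau_k$ for $k=1,2$. For $x\in V_0$,
\[
  f_{122}(x)=\lambda^3x+\tau_1+\tau_2=f_{211}(x).
\]
So $f_{1223}=f_{2113}$ on $I$. Every element of $\mathcal{C}_n$ is therefore obtained from a word of length $n$ in which none of $\bw_1,\dots,\bw_r$ ends in $211$. The series restricted to such words converges when $R_7(s)<1$, and so $s_\cF^*\le s_7$. By Theorem \ref{thm:main},
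\[
  \dim_{\rm H}\Lambda=\dim_{\rm B}\Lambda\le s_7<s_8=\min\{1,s_\cF\}
\]
throughout the neighbourhood.
\end{proof}

For these slopes $\cS$ has an exact overlap whatever the translations are. The example thus does not conflict with \cite[Theorem~1.4]{PRS}. It shows that the ESC is not typical for every vector of slopes, which is the step by which \cite[Theorem~1.2]{PRS} is deduced from that theorem.

\end{document}
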